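\documentclass[11pt, reqno]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{extProblem}{Extremal Problem}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\re}{Re}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\tp}{\mathrm{t}}
\newcommand{\He}{\|H_{\Phi}\|_{\rm e}}
\newcommand{\Mydef}{\stackrel{\mathrm{def}}{=}}

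\begin{document}
\title{On a duality formula for superoptimal singular values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 47B35; Secondary 30E10, 47A57}
\keywords{Hankel operators, superoptimal approximation, admissible matrix functions,
dual extremal problems, Ky Fan norms, stability.}

\begin{abstract}
We extend Nehari's formula from the first superoptimal singular value $t_0$ of a matrix
function $\Phi$ to the subsequent ones. Let $\sigma(\Phi;w_0,w_1,\ldots)$ be the supremum of
$|\int_{\T}\trace(\Phi\Psi)|$ over the matrix functions $\Psi\in H^1_0$ whose $j$th singular
value has mean at most $w_j$ for every $j$. For continuous $\Phi$ we prove that
\[
\sigma(\Phi;x,x^{1/2},x^{1/4},\ldots)=t_0x+t_1x^{1/2}+t_2x^{1/4}+\ldots+O(1),\qquad x\to\infty,
\]
and we obtain a similar expansion for every admissible $\Phi$. This gives a non-recursive
formula for the smallest non-zero superoptimal singular value of an admissible function, and a
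necessary and sufficient condition for an arbitrary bounded matrix function to be admissible.
It answers a question of Condori. We also show that the superoptimal approximant, although it
depends discontinuously on $\Phi$, can be recovered from inexact data by one convex
minimization. For continuous $\Phi$ with $r$ non-zero superoptimal singular values, data of
accuracy $\delta$ yield an $L^1$ error $O(\delta^{2^{-r}})$. The remainder in the expansion and
the exponent in the underlying stability estimate are sharp.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Phi$ be a bounded function on the unit circle $\T$ with values in the space $\M_{m,n}$ of
$m\times n$ matrices, which we equip with the operator norm. By Nehari's theorem, the distance
from $\Phi$ to $H^\infty(\M_{m,n})$ is the norm of the Hankel operator
$H_\Phi f=\mathbb{P}_-\Phi f$ from $H^2(\C^n)$ to $H^2_-(\C^m)$. Equivalently, it equals
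\begin{equation}\label{nehari}
\sup\left\{\left|\int\trace(\Phi\Psi)\right|:\ \Psi\in H^1_0(\M_{n,m}),\
\rank\Psi\le1\ \text{a.e.},\ \int\|\Psi\|\le1\right\}.
\end{equation}
All integrals are taken over $\T$ with respect to normalized Lebesgue measure, and $H^1_0$
consists of the $H^1$ functions that vanish at the origin. This distance is the first of the
superoptimal singular values of $\Phi$. Our aim is to find the counterpart of \eqref{nehari}
for the others. Throughout, $N\Mydef\min\{m,n\}$.

\subsection{Superoptimal approximation and admissible matrix functions}

We denote the singular values of a matrix $A$ by $s_0(A)\ge s_1(A)\ge\ldots$.

\begin{definition}
Put $\Omega_{-1}=H^\infty(\M_{m,n})$. For $0\le j<N$, let
\[
t_j=t_j(\Phi)\Mydef\inf_{F\in\Omega_{j-1}}\ \esssup_{\zeta\in\T}s_j((\Phi-F)(\zeta)),
\]
and let $\Omega_j$ be the set of those $F\in\Omega_{j-1}$ at which the infimum is attained. The
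$t_j$ are the \emph{superoptimal singular values} of $\Phi$, and the elements of $\Omega_{N-1}$
are its \emph{superoptimal approximants}. The function $\Phi$ is \emph{admissible} if no $t_j$
lies in the interval $(0,\He]$, where $\|\cdot\|_{\rm e}$ is the essential norm.
\end{definition}

Since $\He=\dist(\Phi,H^\infty+C)$, all continuous functions are admissible. Superoptimal
approximation was introduced by Young \cite{Y}. Its central theorem is due to Peller and Young
\cite{PY1} for $\Phi\in H^\infty+C$ and to Peller and Treil \cite{PT1} in general. It says that
an admissible $\Phi$ has exactly one superoptimal approximant $\cA\Phi$, and that
$s_j(\Phi-\cA\Phi)=t_j$ a.e. for every $j$. See Chapter 14 of \cite{Pe} for an account of the
theory.

The known procedures for finding the $t_j$ are recursive. This applies to those of
\cite{Y,PY1,PT1}, to the state-space algorithm of \cite{LHG}, and to the exterior product
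algorithm of \cite{CLY}. In each of them, the operator whose norm is $t_k$ is built from exact
maximizing vectors of the $k$ preceding operators. Moreover, $\cA$ is discontinuous \cite{PY3},
so running such a procedure on an approximation to $\Phi$ need not give an approximation to
$\cA\Phi$. Condori \cite[\S1.1]{C} pointed out that there was no known test for the
admissibility of a discontinuous function. For this reason he posed the problem of
characterizing the smallest non-zero superoptimal singular value.

\subsection{An extremal problem}

\begin{definition}
Let $w=(w_0,\ldots,w_k)$, $k<N$, be a sequence of non-negative numbers, and put $w_j=0$ for
$j>k$. We define
\[
\cB(w)\Mydef\left\{\Psi\in H^1_0(\M_{n,m}):\ \int s_j(\Psi)\le w_j\ \text{ for all }j\right\},
\qquad
\sigma(\Phi;w)\Mydef\sup_{\Psi\in\cB(w)}\left|\int\trace(\Phi\Psi)\right|.
\]
\end{definition}

The set $\cB(w)$ does not depend on $\Phi$. Formula \eqref{nehari} says that
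$\sigma(\Phi;1)=t_0$. If $w$ consists of $k$ ones, then $\sigma(\Phi;w)$ is the number
$\sigma_k(\Phi)$ studied in \cite{C}.

\begin{extProblem}\label{problem}
\emph{Does the function $w\mapsto\sigma(\Phi;w)$ determine the superoptimal singular values of
$\Phi$, and if so, how?}
\end{extProblem}

There is an easy upper bound. For $\sigma_k(\Phi)$ it was observed by Peller, see \cite{C}.

\begin{thm}\label{upper}
Suppose that $F\in H^\infty(\M_{m,n})$ and that $s_j(\Phi-F)\le b_j$ a.e. whenever $w_j>0$. Then
$\sigma(\Phi;w)\le\sum_jb_jw_j$. In particular, $\sigma(\Phi;w)\le\sum_jt_jw_j$ for admissible
$\Phi$.
\end{thm}

\begin{proof}
If $\Psi\in H^1_0$, then $\int\trace(F\Psi)=0$. By von Neumann's trace inequality,
$|\trace((\Phi-F)\Psi)|\le\sum_js_j(\Phi-F)s_j(\Psi)$ a.e. It remains to integrate.
\end{proof}

Thus $\sigma_k(\Phi)\le t_0+\ldots+t_{k-1}$. It is shown in \cite{C} that this inequality can
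be strict. In Example \ref{far} we will see that it can be off by a factor arbitrarily close to
$k$, and that $t_1,t_2,\ldots$ are discontinuous functions of $\Phi$. On the other hand,
$\sigma(\Phi;w)$ is continuous in $\Phi$ for each $w$. So one should expect the answer to Extremal
Problem \ref{problem} to involve a limit.

\subsection{What is proved here?}

We answer the following three questions.
\begin{enumerate}
\item Is there an analog of Nehari's formula for every $t_j$ of an admissible function?
\item How can one decide whether a given bounded matrix function is admissible?
\item Can $\cA\Phi$ be found without recursion, and from inexact knowledge of $\Phi$?
\end{enumerate}

Section \ref{prelim} collects the facts about thematic factorizations that we need.

In Section \ref{dual} we prove the main result, Theorem \ref{main}. For continuous $\Phi$ and
all non-increasing $w$, it states that
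\begin{equation}\label{intro}
0\le\sum_jt_jw_j-\sigma(\Phi;w)\le C(\Phi)\sum_j\frac{w_{j+1}^2}{w_j}.
\end{equation}
For a general admissible $\Phi$, the exponents in the remainder depend on the ratio of $\He$ to
the smallest non-zero $t_j$.

In Section \ref{admissible} we drop all assumptions on $\Phi$. Write $\log_jx$ for the $j$th
iterated logarithm, with $\log_0x=x$. We show that
\begin{equation}\label{introlim}
t_k=\lim_{x\to\infty}\big[\sigma(\Phi;x,\log x,\ldots,\log_{k-1}x,1)
-\sigma(\Phi;x,\log x,\ldots,\log_{k-1}x)\big]
\end{equation}
for all $k$ up to and including the first one for which $t_k\le\He$. This decides
admissibility, and it identifies the smallest non-zero superoptimal singular value of every
admissible function (Theorem \ref{criterion}). We make no claim about the later $t_k$ of a
function that is not admissible.

In Section \ref{convex} we show that $\cA\Phi$ is the limit of best approximants in an explicit
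family of norms, even if $\Phi$ is known only approximately (Theorem \ref{stable}). As a
consequence, we obtain a quantitative form of the uniqueness theorem of
\cite{PY1,PT1}.

Finally, in Section \ref{examples} we construct trigonometric polynomials for which both
\eqref{intro} and this quantitative uniqueness theorem are sharp.

The use of steep weights to imitate a lexicographic order is an old device in optimization
\cite{Sh}. Exponents of the form $2^{-r}$ are familiar from Sturm's error bounds for linear
matrix inequalities \cite{St}. For the related finite-dimensional problem of strict spectral
approximation and its connection with other norms, see \cite{Z,GG}.

\section{Thematic factorizations and dual extremal functions}\label{prelim}

\subsection{Reduction of the size}

The following theorem is due to Peller and Young \cite{PY1} and to Peller and Treil \cite{PT1}.
See also \cite[Ch.~14, \S\S1--4]{Pe}. As usual, $T_u$ is the Toeplitz operator on $H^2$ with
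symbol $u$.

\begin{thm}\label{thematic}
Let $\Phi\in L^\infty(\M_{m,n})$ and $\He<\|H_\Phi\|=t$. There exist bounded analytic functions
$v,\Theta,\xi,\Xi$ of sizes $n\times1$, $n\times(n-1)$, $m\times1$, $m\times(m-1)$, a unimodular
function $u$, and functions $F\in H^\infty(\M_{m,n})$ and $\Phi_1\in L^\infty(\M_{m-1,n-1})$
with the following properties.
\begin{enumerate}
\item The functions $(v\ \ \overline{\Theta})$ and $(\xi\ \ \overline{\Xi})$ are unitary-valued,
and $\Phi-F=tu\,\bar\xi v^*+\Xi\Phi_1\Theta^\tp$.
\item The best approximants to $\Phi$ are precisely the functions $F+\Xi G\Theta^\tp$ with
$G\in H^\infty(\M_{m-1,n-1})$ and $\|\Phi_1-G\|_\infty\le t$.
\item The functions $\Theta$ and $\Xi$ are left invertible in $H^\infty$, and
$\|H_{\Phi_1}\|_{\rm e}\le\He$.
\item The operator $T_u$ is Fredholm and $\ind T_u>0$.
\end{enumerate}
If $m=1$ or $n=1$, the terms that contain $\Phi_1$ or $G$ are absent and (3) is omitted.
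\end{thm}

By (1) and (2), $t_j(\Phi)=t_{j-1}(\Phi_1)$ for $j\ge1$. Suppose now that $0\le k\le N$ and that
$t_0,\ldots,t_{k-1}$ all exceed $\He$. Apply the theorem $k$ times, and subtract a best
approximant from the last block. We obtain $F\in H^\infty(\M_{m,n})$ and functions
$E_0=\Phi-F,E_1,\ldots,E_k$ such that
\begin{equation}\label{fact}
E_j=t_ju_j\,\bar\xi_jv_j^*+\Xi_jE_{j+1}\Theta_j^\tp\quad(0\le j<k),\qquad
\|E_k\|_\infty=\|H_{E_k}\|=t_k.
\end{equation}
If $k=N$, the block $E_k$ is absent. The values of $E_0$ satisfy
\begin{equation}\label{sv}
s_j(E_0)=t_j\quad(j<k),\qquad s_k(E_0)\le t_k\quad\text{a.e.}
\end{equation}
If $\Phi$ is admissible and $k$ is the number of its non-zero superoptimal singular values, then
$E_k=0$ and $F=\cA\Phi$. For $j<\min\{k,N-1\}$ we fix bounded analytic functions $L_j$ and $M_j$
with
\begin{equation}\label{inv}
\Theta_j^\tp L_j=I,\qquad M_j\Xi_j=I.
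\end{equation}
Since $t_ju_j=\xi_j^\tp E_jv_j$ and $H^\infty+C$ is an algebra, we also have
$\|H_{u_j}\|_{\rm e}\le\He/t_j<1$.

\subsection{Integrability of the extremal functions}

The next lemma is a version of the classical argument of Helson--Szeg\H{o} and Widom--Devinatz.

\begin{lemma}\label{HS}
Let $u$ be a unimodular function such that $T_u$ is Fredholm of index $\kappa$ and
$\|H_u\|_{\rm e}<1$. Suppose that $p>1$ and $p\arcsin\|H_u\|_{\rm e}<\pi/2$. Then there is an
outer function $h$ such that $h^{2},h^{-2}\in H^p$, $\|h\|_2=1$ and $uz^\kappa h^2=|h|^2$.
\end{lemma}

\begin{proof}
Choose $\rho\in(\|H_u\|_{\rm e},1)$ with $p\arcsin\rho<\pi/2$. There are $\nu\ge0$ and
$g\in H^\infty$ such that $\|z^\nu u-g\|_\infty\le\rho$. Then $|g|\ge1-\rho$, and
$\bar gz^\nu u=|g|e^{i\psi}$ with $|\psi|\le\arcsin\rho$.

The operator $T_{\bar g}T_uT_{z^\nu}=T_{\bar gz^\nu u}$ is invertible, because its symbol is
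within $\rho$ of $1$. Hence $T_{\bar g}$ is Fredholm of index $\nu-\kappa$, and the inner factor
of $g$ is a Blaschke product of degree $\nu-\kappa$. We can therefore write
$g=z^{\nu-\kappa}(\bar q/q)g_0$, where $q$ is a polynomial with no zeros in the closed disk and
$g_0$ is invertible in $H^\infty$. This gives
\[
u=\bar z^\kappa\,\frac{\bar q}{q}\,\frac{g_0}{|g_0|}\,e^{i\psi}.
\]
Let $\tilde\psi$ be the harmonic conjugate of $\psi$, and put
$h^2=cq^2g_0^{-1}\exp(\tilde\psi-i\psi)$, where $c>0$ is a normalizing constant. Then
$uz^\kappa h^2\ge0$. By Zygmund's theorem \cite[Ch.~III, \S2]{G}, $h^{\pm2}\in H^p$.
\end{proof}

\begin{definition}
Let $t_j>\He$. We say that $\gamma\in(0,1]$ is \emph{allowed at level $j$} if
\[
(1+2\gamma)\arcsin\frac{\He}{t_j}<\frac\pi2.
\]
\end{definition}

Every sufficiently small $\gamma$ is allowed, and \emph{$\gamma=1$ is allowed if and only if
$\He<t_j/2$}. A number that is allowed at level $j$ is allowed at all earlier levels.

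Let $\gamma$ be allowed at level $k-1$. Apply Lemma \ref{HS} to each $u_j$ in \eqref{fact} with
$p=1+2\gamma$. We get outer functions $h_j$ and integers $\kappa_j\ge1$. Put
$\varphi_j=z^{\kappa_j}h_j^2$ and $\omega_j=|h_j|^2$. Then
\begin{equation}\label{omega}
\varphi_j\in H^1_0,\qquad u_j\varphi_j=\omega_j,\qquad\int\omega_j=1,\qquad u_jh_j=\bar z^{\kappa_j}\bar h_j.
\end{equation}
By H\"older's inequality,
\begin{equation}\label{holder}
\int\omega^{1+\gamma}\omega_j^{-\gamma}<\infty\qquad\text{for every non-negative }\omega\in L^{1+2\gamma}.
\end{equation}
In what follows, constants may depend on $\Phi$, on $\gamma$, and on the functions chosen in this
section. They never depend on the weights.

\section{$\sigma(\Phi;w)$ and the superoptimal singular values}\label{dual}

We need to construct functions in $\cB(w)$ for which von Neumann's inequality is almost an
equality. Analyticity prevents us from making them diagonal in the singular bases of $E_0$, but
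we can make them products of triangular matrices. We start with a lemma about such products. In
it, $e_0,\ldots,e_k$ is the standard basis of $\C^{k+1}$.

\begin{lemma}\label{triangular}
Let $d_0,\ldots,d_{k-1}>0$, $d_k\ge0$ and $0<\gamma\le1$. Let $X=\sum_{j=0}^kd_ja_jb_j$, where
\[
a_j=e_j+\sum_{i<j}\alpha_{ij}e_i,\qquad b_j=e_j^\tp+\sum_{i<j}\beta_{ji}e_i^\tp,\qquad
|\alpha_{ij}|,|\beta_{ji}|\le M.
\]
Then, for $0\le l\le k$,
\[
0\le\sum_{j=0}^ls_j(X)-\re\sum_{j=0}^lX_{jj}\le
C\sum_{i<k}(d_{i+1}+\ldots+d_k)^{1+\gamma}d_i^{-\gamma},
\]
where $C$ depends only on $k$, $M$ and $\gamma$.
\end{lemma}

\begin{proof}
Denote the trace norm by $\|\cdot\|_{S_1}$. The sum $s_0(X)+\ldots+s_l(X)$ is the maximum of
$\re\trace(YX)$ over all $Y$ with $\|Y\|\le1$ and $\|Y\|_{S_1}\le l+1$. Let $P$ be the
orthogonal projection onto the span of $e_0,\ldots,e_l$. The choice $Y=P$ gives the first
inequality.

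Now let $Y$ be a maximizer. Put $Z=Y-P$ and $p_i=1-\re Y_{ii}\in[0,2]$ for $i\le l$. Since $Y$
is a contraction, the $i$th row and the $i$th column of $Z$ have length at most $\sqrt{2p_i}$ for
$i\le l$. The remaining block of $Z$ satisfies
\[
\|(I-P)Y(I-P)\|_{S_1}\le\|Y\|_{S_1}-\|PYP\|_{S_1}\le\sum_{i\le l}p_i\le\sum_{i\le l}\sqrt{2p_i}.
\]
It follows that
\[
\re(b_jZa_j)\le-p_j+C\sum_{i<j}\sqrt{p_i}\quad(j\le l),\qquad
|b_jZa_j|\le C\sum_{i\le l}\sqrt{p_i}\quad(j>l).
\]
Setting $D_i=\sum_{j>i}d_j$, we obtain
\[
\re\trace(ZX)\le\sum_{i\le l}\big(CD_i\sqrt{p_i}-d_ip_i\big).
\]
Since $p_i\le2$ and $\gamma/(1+\gamma)\le1/2$, we have $\sqrt{p_i}\le2p_i^{\gamma/(1+\gamma)}$.
By Young's inequality, the $i$th term is at most $C'D_i^{1+\gamma}d_i^{-\gamma}$ when $i<k$. The
term with $i=k$, if it occurs, is non-positive.
\end{proof}

\begin{prop}\label{test}
Let $0\le k<N$. Suppose that \eqref{fact} holds and that $\gamma$ is allowed at level $k-1$ (if
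$k\ge1$). Let $\Lambda\in H^1_0(\M_{n-k,m-k})$ have rank one a.e., with
$\|\Lambda\|\in L^{1+2\gamma}$ and $\int\|\Lambda\|=1$. Put $\tau=\re\int\trace(E_k\Lambda)$.
Then there are constants $K$ and $C$ such that
\[
\sigma(\Phi;w_0,\ldots,w_k)\ge\sum_{j<k}t_jw_j+\tau w_k-C\varepsilon
\]
whenever
\[
w_0\ge\ldots\ge w_k>K\varepsilon\qquad\text{and}\qquad
\varepsilon\ge\sum_{j<k}w_{j+1}^{1+\gamma}w_j^{-\gamma}.
\]
\end{prop}

\begin{proof}
Put $\Lambda_j=\varphi_jv_j\xi_j^\tp$ for $j<k$, $\Lambda_k=\Lambda$, and $\omega_k=\|\Lambda\|$.
Define
\[
\Psi_j=L_0\cdots L_{j-1}\,\Lambda_j\,M_{j-1}\cdots M_0\in H^1_0(\M_{n,m}),\qquad0\le j\le k.
\]
At almost every point of $\T$ we can write $\Lambda_j=\omega_jf_jg_j$ with a unit column $f_j$
and a unit row $g_j$. For $j<k$ we take $f_j=v_j$ and $g_j=\bar u_j\xi_j^\tp$. Put
\[
x_j=\overline{\Theta}_0\cdots\overline{\Theta}_{j-1}f_j,\qquad
y_j=g_j\,\Xi_{j-1}^*\cdots\Xi_0^*.
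\]
The columns $x_0,\ldots,x_k$ are orthonormal, and so are the rows $y_0,\ldots,y_k$. Iterating the
identities $I=v_iv_i^*+\overline{\Theta}_i\Theta_i^\tp$ and
$I=\bar\xi_i\xi_i^\tp+\Xi_i\Xi_i^*$ and using \eqref{inv}, we find that
\begin{equation}\label{flag}
\Psi_j=\omega_j\Big(x_j+\sum_{i<j}\alpha_{ij}x_i\Big)\Big(y_j+\sum_{i<j}\beta_{ji}y_i\Big).
\end{equation}
The coefficients $\alpha_{ij}$ and $\beta_{ji}$ are bounded in terms of the norms of the $L_i$
and $M_i$.

For positive numbers $c_0,\ldots,c_k$, put
\[
\Psi=\sum_{j=0}^kc_j\Psi_j,\qquad X=(x_i^*\Psi y_j^*)_{0\le i,j\le k},\qquad\mu_j=\re\int X_{jj}.
\]
By \eqref{flag}, $\Psi$ has rank at most $k+1$ and the same non-zero singular values as $X$.
Also, $X$ is a matrix of the kind considered in Lemma \ref{triangular}, with $d_j=c_j\omega_j$.
Since $\int\omega_j=1$,
\begin{equation}\label{system}
\mu_j=c_j+\sum_{i>j}m_{ji}c_i,
\end{equation}
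where the real numbers $m_{ji}$ do not depend on $c_0,\ldots,c_k$. By \eqref{fact},
\[
E_0=\sum_{j<k}t_jy_j^*x_j^*+\Xi_0\cdots\Xi_{k-1}E_k\Theta_{k-1}^\tp\cdots\Theta_0^\tp,
\]
and so $\trace(E_0\Psi)=\sum_{j<k}t_jX_{jj}+c_k\trace(E_k\Lambda)$. Therefore
\begin{equation}\label{value}
\re\int\trace(\Phi\Psi)=\sum_{j<k}t_j\mu_j+\tau\mu_k.
\end{equation}

Assume for the moment that $w_j/2\le c_j\le2w_j$ for all $j$. Integrate the inequality of Lemma
\ref{triangular} for two consecutive values of $l$, and use \eqref{holder} with
$\omega=\omega_0+\ldots+\omega_k$. This gives
\begin{equation}\label{means}
\left|\int s_j(\Psi)-\mu_j\right|\le C_1\varepsilon,\qquad0\le j\le k,
\end{equation}
with a constant $C_1$ that does not depend on $K$.

Now choose $c_0,\ldots,c_k$ by solving the triangular system \eqref{system} with
$\mu_j=w_j-C_1\varepsilon$. The hypotheses imply that
\[
\varepsilon\le\frac{w_j}{K}\qquad\text{and}\qquad
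\Big(\frac{w_{j+1}}{w_j}\Big)^{\gamma}\le\frac{\varepsilon}{w_{j+1}}\le\frac1K .
\]
Hence the solution does satisfy $w_j/2\le c_j\le2w_j$ if $K$ is large enough. Then
$\Psi\in\cB(w_0,\ldots,w_k)$ by \eqref{means}, and \eqref{value} gives the required estimate.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $\Phi$ be an admissible matrix function with $r\ge1$ non-zero superoptimal singular values,
and let $\gamma$ be allowed at level $r-1$. There is a constant $C$ such that
\begin{equation}\label{maineq}
0\le\sum_{j=0}^{N-1}t_jw_j-\sigma(\Phi;w)\le C\sum_{j=0}^{r-2}w_{j+1}\Big(\frac{w_{j+1}}{w_j}\Big)^{\gamma}
\end{equation}
for all $w_0\ge\ldots\ge w_{N-1}\ge0$, with the convention $0/0=0$. One can take $\gamma=1$ if
$\He<t_{r-1}/2$, and in particular if $\Phi\in(H^\infty+C)(\M_{m,n})$.
\end{thm}

\begin{proof}
The first inequality is Theorem \ref{upper}. To prove the second, take \eqref{fact} with $r$
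steps. For each $k<r$, its first $k$ steps satisfy the hypotheses of Proposition \ref{test} with
$\Lambda=\varphi_kv_k\xi_k^\tp$. By \eqref{omega}, the corresponding $\tau$ equals $t_k$. Let
$K$ be the largest of the $r$ constants so obtained, and let $\varepsilon$ be the sum on the
right-hand side of \eqref{maineq}.

If $w_0\le K\varepsilon$, then $\sum_jt_jw_j\le rt_0K\varepsilon$ and there is nothing to prove.
Otherwise, let $k$ be the largest index less than $r$ for which $w_k>K\varepsilon$. Then
\[
\sigma(\Phi;w)\ge\sigma(\Phi;w_0,\ldots,w_k)\ge\sum_{j\le k}t_jw_j-C\varepsilon,
\]
while $\sum_{j>k}t_jw_j\le rt_0K\varepsilon$.
\end{proof}

\begin{cor}\label{expansion}
Let $\Phi$ be admissible and $1\le k\le N$. Then, as $x\to\infty$,
\[
\sigma(\Phi;x,\log x,\ldots,\log_{k-1}x)=t_0x+t_1\log x+\ldots+t_{k-1}\log_{k-1}x+o(1)
\]
and
\[
\sigma(\Phi;x+1,\ldots,\log_{k-1}x+1)-\sigma(\Phi;x,\ldots,\log_{k-1}x)\longrightarrow t_0+\ldots+t_{k-1}.
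\]
If $\Phi\in(H^\infty+C)(\M_{m,n})$, then also
\[
\sigma(\Phi;x,x^{1/2},\ldots,x^{2^{1-k}})=t_0x+t_1x^{1/2}+\ldots+t_{k-1}x^{2^{1-k}}+O(1).
\]
\end{cor}

\begin{proof}
Substitute these weights in \eqref{maineq}. If $\Phi\in H^\infty$, all terms vanish.
\end{proof}

\begin{remark}
The number $\sigma_k(\Phi)$ is the increment of $\sigma(\Phi;\cdot)$ along the vector
$(1,\ldots,1)$ of length $k$, starting from the origin. By the corollary, the same increment
taken at infinity is always equal to the sum of the first $k$ superoptimal singular values.
\end{remark}

\section{When is a matrix function admissible?}\label{admissible}

In this section $\Phi$ is an arbitrary function in $L^\infty(\M_{m,n})$.

\begin{thm}\label{limit}
Let $0\le k<N$, and suppose that $t_0,\ldots,t_{k-1}$ all exceed $\He$. Then \eqref{introlim}
holds. No assumption is made on $t_k$.
\end{thm}

\begin{proof}
For $k=0$ this is Nehari's formula, so let $k\ge1$. Take \eqref{fact} with $k$ steps and a number
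$\gamma$ allowed at level $k-1$. Put
\[
\ell(x)=(x,\ldots,\log_{k-1}x),\qquad S(x)=\sum_{j<k}t_j\log_jx .
\]
By \eqref{sv} and Theorem \ref{upper},
\[
\sigma(\Phi;\ell(x))\le S(x),\qquad\sigma(\Phi;\ell(x),1)\le S(x)+t_k.
\]
For both sequences of weights, the sum $\sum w_{j+1}^{1+\gamma}w_j^{-\gamma}$ tends to $0$ as
$x\to\infty$. Apply Proposition \ref{test} with $k-1$ in place of $k$ and with
$\Lambda=\varphi_{k-1}v_{k-1}\xi_{k-1}^\tp$. It shows that $\sigma(\Phi;\ell(x))=S(x)+o(1)$.

Next, let $\eta>0$. Since $\|H_{E_k}\|=t_k$, there are a column $f$ and a row $g$ of analytic
polynomials such that $g(0)=0$, $\|f\|_2=\|g\|_2=1$, and $\int gE_kf$ is non-negative and
greater than $t_k-\eta$. The function $\Lambda=fg/\int|f||g|$ is bounded. As $\int|f||g|\le1$,
the corresponding $\tau$ is greater than $t_k-\eta$. By Proposition \ref{test},
\[
\sigma(\Phi;\ell(x),1)\ge S(x)+t_k-\eta-o(1).
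\]
Since $\eta$ is arbitrary, we conclude that
\begin{equation}\label{last}
\sigma(\Phi;\ell(x),1)=S(x)+t_k+o(1).
\end{equation}
It remains to subtract.
\end{proof}

The limit can be avoided if the preceding superoptimal singular values are known. No maximizing
vectors are needed for this.

\begin{cor}
Under the hypotheses of Theorem \ref{limit}, $t_k$ is the smallest number $c\ge0$ such that
\[
\left|\int\trace(\Phi\Psi)\right|\le\sum_{j<k}t_j\int s_j(\Psi)+c\int s_k(\Psi)
\]
for all $\Psi\in H^1_0(\M_{n,m})$ of rank at most $k+1$.
\end{cor}

\begin{proof}
The inequality holds with $c=t_k$, by \eqref{sv} and von Neumann's inequality. If it holds with
some $c\ge0$, then $\sigma(\Phi;\ell(x),1)\le S(x)+c$, and so $c\ge t_k$ by \eqref{last}. For
$k=0$, use \eqref{nehari}.
\end{proof}

For $0\le k<N$, put
\[
\tau_k(\Phi)\Mydef\limsup_{x\to\infty}\big[\sigma(\Phi;x,\ldots,\log_{k-1}x,1)
-\sigma(\Phi;x,\ldots,\log_{k-1}x)\big],
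\]
so that $\tau_0(\Phi)=\sigma(\Phi;1)$. Each of these numbers is defined directly in terms of
$\Phi$, with no reference to the others. The same is true of the essential norm, because
$\He=\lim_{\nu\to\infty}\sigma(z^\nu\Phi;1)$.

\begin{thm}\label{criterion}
Let $\Phi\in L^\infty(\M_{m,n})$ and $\Phi\notin H^\infty(\M_{m,n})$. Let $r$ be the first index
for which $\tau_r(\Phi)\le\He$, and put $r=N$ if there is none. The following statements are
equivalent:
\begin{enumerate}
\item $\Phi$ is admissible;
\item $r=N$ or $\tau_r(\Phi)=0$.
\end{enumerate}
If they hold, then $\Phi$ has exactly $r$ non-zero superoptimal singular values, and the smallest
of them is $\tau_{r-1}(\Phi)$.
\end{thm}

\begin{proof}
By Theorem \ref{limit} and induction on $k$, we have $\tau_k(\Phi)=t_k$ for all
$k\le\min\{r,N-1\}$. If $r=N$, every $t_j$ exceeds $\He$. If $r<N$ and $t_r=0$, then $E_r=0$ in
\eqref{fact}, so that $t_j=0$ for all $j\ge r$. In both cases $\Phi$ is admissible and the last
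assertion holds. In the remaining case, $0<t_r\le\He$ and $\Phi$ is not admissible.
\end{proof}

\section{Superoptimal approximation as a convex problem}\label{convex}

For $1\le k\le N$, consider the Ky Fan norm
\[
\|\Phi\|_{(k)}\Mydef\esssup_{\zeta\in\T}\big(s_0(\Phi(\zeta))+\ldots+s_{k-1}(\Phi(\zeta))\big).
\]
For $0<\theta\le1/2$ and $0<\delta\le1$, we define a norm on $L^\infty(\M_{m,n})$ by
\[
\|\Phi\|_{\theta,\delta}\Mydef\sum_{j=0}^{N-1}\delta^{1-\theta^j}\|\Phi\|_{(j+1)}.
\]
For $\theta=1/2$ this is $\|\Phi\|_{(1)}+\delta^{1/2}\|\Phi\|_{(2)}+\delta^{3/4}\|\Phi\|_{(3)}+\ldots$.

\begin{thm}\label{stable}
Let $\Phi$ be an admissible matrix function with $r\ge1$ non-zero superoptimal singular values.
Let $\theta=\gamma/(1+\gamma)$, where $\gamma$ is allowed at level $r-1$; thus $\theta=1/2$ is
permitted for every $\Phi\in(H^\infty+C)(\M_{m,n})$. There is a constant $C$ with the following
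property. Let $0<\delta\le1$, and let $\widetilde\Phi$ be any bounded matrix function with
$\|\widetilde\Phi-\Phi\|_\infty\le\delta$. If $Q\in H^\infty(\M_{m,n})$ satisfies
\[
\|\widetilde\Phi-Q\|_{\theta,\delta}\le\inf_{F\in H^\infty}\|\widetilde\Phi-F\|_{\theta,\delta}+\delta,
\]
then
\[
\int\|Q-\cA\Phi\|\le C\delta^{\theta^r}
\]
and
\[
\big|\,\|\widetilde\Phi-Q\|_{(k)}-(t_0+\ldots+t_{k-1})\big|\le C\delta^{\theta^{k-1}},\qquad1\le k\le N.
\]
\end{thm}

\begin{proof}
Put $\lambda_j=\delta^{1-\theta^j}$ for $j\ge0$, and
$\eta_j=\|\Phi-Q\|_{(j+1)}-(t_0+\ldots+t_j)$ for $0\le j<N$. Since
$\|\cdot\|_{\theta,\delta}\le N^2\|\cdot\|_\infty$, the hypotheses imply that
\begin{equation}\label{excess}
\sum_{j=0}^{N-1}\lambda_j\eta_j=\|\Phi-Q\|_{\theta,\delta}-\|\Phi-\cA\Phi\|_{\theta,\delta}
\le(2N^2+1)\delta.
\end{equation}
We will use only \eqref{excess}. As $\lambda_0=1$, it shows in particular that $\|Q\|_\infty$ is
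bounded by a constant.

Take \eqref{fact} with $r$ steps, so that $E_0=\Phi-\cA\Phi$ and $E_r=0$. Define bounded analytic
functions by
\[
G_0=\cA\Phi-Q,\qquad G_{j+1}=M_jG_jL_j,\qquad R_j=G_j-\Xi_jG_{j+1}\Theta_j^\tp\qquad(0\le j<r).
\]
If $r=N$, we interpret this as $G_r=0$ and $R_{r-1}=G_{r-1}$. The $L^\infty$ norms of all these
functions are bounded by a constant. We claim that, pointwise,
\begin{equation}\label{Rj}
\|R_j\|\le C\big(|G_jv_j|+|G_j^\tp\xi_j|\big).
\end{equation}
For $j=N-1$ this is clear, because $G_j$ is then a single row or column. For $j<N-1$ we have
\[
R_j=(I-\Xi_jM_j)G_j+\Xi_jM_jG_j(I-L_j\Theta_j^\tp).
\]
By \eqref{inv},
\[
I-\Xi_jM_j=(I-\Xi_jM_j)\bar\xi_j\xi_j^\tp,\qquad I-L_j\Theta_j^\tp=v_jv_j^*(I-L_j\Theta_j^\tp),
\]
and \eqref{Rj} follows.

Put $Y_j=\sum_{i<j}\|R_i\|$ and $\rho_j=\int\omega_j\|R_j\|^2$. Since $R_i$ is bounded and
$2\theta\le1$, we have $\|R_i\|\le C\|R_i\|^{2\theta}$. H\"older's inequality and \eqref{holder}
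now give
\begin{equation}\label{transfer}
\int\omega\|R_i\|\le C\Big(\int\omega^{1+\gamma}\omega_i^{-\gamma}\Big)^{1-\theta}\rho_i^\theta
\le C'\rho_i^\theta\qquad\text{for }\omega\in\{1,\omega_0,\ldots,\omega_{r-1}\}.
\end{equation}

By \eqref{fact},
\[
E_i+G_i=t_iu_i\,\bar\xi_iv_i^*+\Xi_i(E_{i+1}+G_{i+1})\Theta_i^\tp+R_i.
\]
Iterating, we see that $\Phi-Q=E_0+G_0$ differs by a matrix of norm at most $Y_j$ from a matrix
whose singular values are $t_0,\ldots,t_{j-1}$ together with those of $E_j+G_j$. Hence
\begin{equation}\label{point}
\|E_j+G_j\|\le t_j+\eta_j+NY_j\quad\text{a.e.},\qquad0\le j\le\min\{r,N-1\}.
\end{equation}

Let $j<r$. By \eqref{omega},
\[
t_j=\int\varphi_j\,\xi_j^\tp(E_j+G_j)v_j\le\int\omega_j\|E_j+G_j\|.
\]
Together with \eqref{point}, this yields
\begin{equation}\label{first}
\eta_j\ge-N\int\omega_jY_j.
\end{equation}
Again by \eqref{omega}, the function $h_jE_jv_j=t_ju_jh_j\bar\xi_j$ belongs to $H^2_-$, whereas
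$h_jG_jv_j$ belongs to $H^2$. Therefore
\[
t_j^2+\int\omega_j|G_jv_j|^2=\int\omega_j|(E_j+G_j)v_j|^2\le\int\omega_j\|E_j+G_j\|^2 .
\]
The same holds for $G_j^\tp\xi_j$ in place of $G_jv_j$. By \eqref{Rj}, \eqref{point}, and the
boundedness of $\eta_j$ and $Y_j$, we get
\begin{equation}\label{second}
\rho_j\le C\Big(\max\{\eta_j,0\}+\int\omega_jY_j\Big).
\end{equation}
Combining \eqref{first}, \eqref{second} and \eqref{transfer}, we arrive at the key estimate
\begin{equation}\label{key}
\eta_j\ge c\rho_j-C\sum_{i<j}\rho_i^\theta,\qquad0\le j<r,
\end{equation}
with $c>0$. If $r<N$, we also integrate \eqref{point} with $j=r$. Since $t_j=0$ for $j\ge r$, this
gives
\begin{equation}\label{tail}
\eta_j\ge\eta_r\ge\int\|G_r\|-C\sum_{i<r}\rho_i^\theta,\qquad r\le j<N.
\end{equation}

Multiply \eqref{key} and \eqref{tail} by $\lambda_j$ and add. The sequence $\lambda_j$ is
non-increasing, and $\lambda_{i+1}\rho_i^\theta=(\lambda_i\rho_i)^\theta\delta^{1-\theta}$. By
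\eqref{excess},
\[
c\sum_{j<r}\lambda_j\rho_j+\lambda_r\int\|G_r\|\le
C\delta+C\sum_{i<r}(\lambda_i\rho_i)^\theta\delta^{1-\theta}.
\]
By Young's inequality, the last sum can be absorbed into the left-hand side at the cost of
another multiple of $\delta$. Thus
\[
\rho_j\le C\delta^{\theta^j}\quad(j<r),\qquad\int\|G_r\|\le C\delta^{\theta^r}.
\]
Since $\|G_0\|\le Y_r+\|G_r\|$, the first assertion follows from \eqref{transfer} with
$\omega=1$.

Finally, \eqref{key} and \eqref{tail} now show that $\lambda_j\eta_j\ge-C\delta$ for every $j$.
Then \eqref{excess} gives $|\lambda_j\eta_j|\le C\delta$, that is,
$|\eta_j|\le C\delta^{\theta^j}$. Replacing $\Phi$ with $\widetilde\Phi$ changes each Ky Fan norm
by at most $N\delta$, and so the second assertion follows as well.
\end{proof}

\begin{cor}\label{unique}
Let $\Phi\in(H^\infty+C)(\M_{m,n})$ have $r\ge1$ non-zero superoptimal singular values. There is a
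constant $C$ such that
\[
\int\|Q-\cA\Phi\|\le C\delta^{2^{-r}}
\]
whenever $0<\delta\le1$, $Q\in H^\infty(\M_{m,n})$, and $s_j(\Phi-Q)\le t_j+\delta$ a.e. for all
$j$. For a general admissible $\Phi$, the same is true with $\theta^r$ in place of $2^{-r}$.
\end{cor}

\begin{proof}
Any such $Q$ satisfies \eqref{excess}.
\end{proof}

\begin{remark}
The functions $Q$ in Theorem \ref{stable} are uniformly bounded, so as $\delta\to0$ they converge
to $\cA\Phi$ in $L^p$ for every $p<\infty$. For continuous $\Phi$, the norm to be minimized
depends only on the accuracy $\delta$. One does not need to know $r$, the multiplicities of the
$t_j$, or the indices $\kappa_j$.
\end{remark}

\section{Very badly approximable trigonometric polynomials}\label{examples}

A function $\Phi$ is called \emph{very badly approximable} if $0$ is a superoptimal approximant
to it; see \cite{PT2} for a general description of the admissible ones. Our examples come from
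triangular completion problems, whose superoptimal version was studied in \cite{PY2}.

Let $r\ge2$. To a matrix $A=(A_{ij})$, where $0\le i\le r$ and $0\le j<r$, we associate the
function
\[
\Phi_A(z)=\big(A_{ij}z^{i+j-r}\big).
\]
Its values on $\T$ have the same singular values as $A$. If $A_{ij}=B_{ij}$ whenever $i+j<r$, then
$\Phi_A-\Phi_B\in H^\infty$. We write $e_0,\ldots,e_r$ for the standard basis of $\C^{r+1}$.

\begin{lemma}\label{vba}
Suppose that the last row of $A$ is zero, and that the columns $a_0,\ldots,a_{r-1}$ of $A$ are
orthogonal, with $|a_0|\ge\ldots\ge|a_{r-1}|>0$. Suppose also that, for $1\le j<r$, no non-zero
vector in the span of $e_{r-j},\ldots,e_{r-1}$ is orthogonal to all of $a_0,\ldots,a_{j-1}$. Then
$\cA\Phi_A=0$ and $t_j(\Phi_A)=|a_j|$.
\end{lemma}

\begin{proof}
For $\lambda\in\T$, the map $(G_{ij}(z))\mapsto(\lambda^{r-i-j}G_{ij}(\lambda z))$ fixes $\Phi_A$
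and preserves both $H^\infty$ and the essential suprema of the singular values. By uniqueness, it
fixes $\cA\Phi_A$. Hence $\Phi_A-\cA\Phi_A=\Phi_B$ for a matrix $B$ with $B_{ij}=A_{ij}$ for
$i+j<r$. The sequence $(s_j(B))$ does not exceed $(|a_j|)$ in the lexicographic order.

Let $b_j$ be the columns of $B$. Assume inductively that, for each $i<j$, we have $b_i=a_i$ and
$s_i(B)=|a_i|$, and that $b_i$ is orthogonal to the other columns of $B$. Then $s_j(B)$ is the
norm of the matrix $B'$ with columns $b_j,\ldots,b_{r-1}$. The vector $b_j-a_j$ lies in the span
of $e_{r-j},\ldots,e_r$ and is orthogonal to $a_0,\ldots,a_{j-1}$. So it is a multiple of $e_r$,
and
\[
|a_j|\le|b_j|\le\|B'\|=s_j(B)\le|a_j|.
\]
It follows that $b_j=a_j$ and $s_j(B)=|a_j|$. Moreover, the equality $|b_j|=\|B'\|$ forces $b_j$
to be orthogonal to the other columns of $B'$. This completes the induction.
\end{proof}

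\begin{ex}\label{far}
Let $P$ be the matrix with columns $e_0,e_{r-1},e_{r-2},\ldots,e_1$. Modulo $H^\infty$, the
function $\Phi_P$ has only one non-zero entry, namely $\bar z^r$. Its superoptimal singular values
are therefore $1,0,\ldots,0$.

The last hypothesis of Lemma \ref{vba} says that certain minors of $A$ do not vanish. None of
these minors vanishes identically on the unitary group of $\C^r$, which is a connected real
analytic manifold. Hence, for each $\varepsilon>0$, there is a matrix $A$ with orthonormal
columns that satisfies the hypotheses of the lemma and has $\|A-P\|\le\varepsilon$. By the lemma
and Theorem \ref{upper},
\[
t_0(\Phi_A)+\ldots+t_{k-1}(\Phi_A)=k,\qquad\text{whereas}\qquad\sigma_k(\Phi_A)\le1+k\varepsilon,
\]
for $1\le k\le r$. In particular, $t_1,\ldots,t_{r-1}$ are discontinuous at $\Phi_P$.
\end{ex}

We close by showing that neither Theorem \ref{main} nor Corollary \ref{unique} can be improved
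for continuous functions.

\begin{thm}\label{sharp}
Let $r\ge2$ and $t_0>\ldots>t_{r-1}>0$. There exist a very badly approximable trigonometric
polynomial $\Phi$ of size $(r+1)\times r$ with these superoptimal singular values, and a constant
$c_0>0$, such that the following statements hold.
\begin{enumerate}
\item For all $w_0\ge\ldots\ge w_{r-1}>0$,
\[
\sum_{j=0}^{r-1}t_jw_j-\sigma(\Phi;w)\ge c_0\sum_{j=0}^{r-2}\frac{w_{j+1}^2}{w_j}.
\]
\item For every small $\delta>0$ there is $Q\in H^\infty$ such that $s_j(\Phi-Q)\le t_j+\delta$
on $\T$ for all $j$, and $\int\|Q\|\ge c_0\delta^{2^{-r}}$.
\end{enumerate}
\end{thm}

\begin{proof}
Consider the orthogonal vectors
\[
e_0+\ldots+e_{r-1}\quad(j=0),\qquad e_0+\ldots+e_{r-j-1}-(r-j)e_{r-j}\quad(1\le j<r).
\]
Let $a_j$ be the positive multiple of the $j$th of them that has length $t_j$. Let $j\ge1$. A
vector in the span of $e_0,\ldots,e_{r-1}$ that is orthogonal to $a_0,\ldots,a_{j-1}$ lies in the
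span of $e_0,\ldots,e_{r-j}$, and its coordinates sum to zero. So Lemma \ref{vba} applies to the
matrix $A$ with columns $a_j$. We put $\Phi=\Phi_A$.

Let $y_0=0$, $y_1=e_{r-1}$, and $y_j=e_{r-j}-e_{r-j+1}$ for $2\le j<r$. Then
\begin{equation}\label{yj}
(a_i,y_j)=0\quad(i\le j-2),\qquad(a_j,y_j)<0\quad(j\ge1).
\end{equation}
Let $\varepsilon_0=0$, and let $\varepsilon_1,\ldots,\varepsilon_r\ge0$ be small. Form a matrix
$B$ from the columns $a_j+\varepsilon_jy_j$, adding also $\varepsilon_re_r$ to the last column.
Then $Q=\Phi_A-\Phi_B$ is analytic, and $\|Q\|\ge\varepsilon_r$ on $\T$.

Put $m_j=\max_{i\le j+1}\varepsilon_i$. By \eqref{yj}, the $(i,l)$ entry of $B^*B$ with $i<l$ is
$O(\varepsilon_i+\varepsilon_{i+1})$. Hence the off-diagonal entries in the $j$th row of $B^*B$
are $O(m_j)$. The eigenvalues of $B^*B$ are close to the distinct numbers $t_j^2$, and so the
Kato--Temple inequality \cite{K} gives
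\[
s_j(B)^2=(B^*B)_{jj}+O(m_j^2)=t_j^2+2\varepsilon_j(a_j,y_j)+O(m_j^2).
\]
Therefore, for some positive constants $c$ and $C$,
\begin{equation}\label{pert}
s_j(B)\le t_j-c\varepsilon_j+Cm_j^2,\qquad0\le j<r.
\end{equation}

To prove (1), fix $j\le r-2$. Take $\varepsilon_{j+1}=\varepsilon=bw_{j+1}/w_j$, where $b>0$ is a
small constant, and let all other $\varepsilon_i$ be zero. Then $m_i=0$ for $i<j$. By Theorem
\ref{upper} and \eqref{pert},
\[
\sigma(\Phi;w)\le\sum_it_iw_i-cw_{j+1}\varepsilon+Crw_j\varepsilon^2
\le\sum_it_iw_i-\frac{cb}{2}\,\frac{w_{j+1}^2}{w_j}.
\]
Averaging over $j$ gives (1).

To prove (2), choose $b>0$ with $Cb^2\le\min\{1,c\}$. Put $\varepsilon_1=b\delta^{1/2}$ and
$\varepsilon_{j+1}=b\varepsilon_j^{1/2}$. For small $\delta$ these numbers are small and
increasing, so that $m_j=\varepsilon_{j+1}$. By \eqref{pert}, $s_0(B)\le t_0+\delta$ and
$s_j(B)\le t_j$ for $j\ge1$. Since $\varepsilon_r$ is a constant multiple of $\delta^{2^{-r}}$,
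the proof is complete.
\end{proof}

\begin{remark}
Geometric weights, which may seem more natural than those of Corollary \ref{expansion}, give the
wrong answer. For the function in Theorem \ref{sharp} with $r=3$, the difference
$t_0x^2+t_1x+t_2-\sigma(\Phi;x^2,x,1)$ stays bounded away from zero as $x\to\infty$.
\end{remark}

\end{document}
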